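\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bS}{\mathbf S}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Non--singular characters and quantum affinizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Cartan dressings of the Drinfeld currents which generate a subalgebra with a non--singular character. The answer holds for every symmetrizable Kac--Moody algebra, every level, and every $q$ for which the algebra is defined. In finite type, for $q$ not a root of unity, it consists of Sevostyanov's Coxeter realizations; in general there are others. For the reduced quantum loop algebra the same classification is true in finite, affine, hyperbolic and symmetric types, but false in general. It follows that this algebra can have relations which do not come from rank two.
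\end{abstract}

\section*{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra and $\mathfrak n$ the subalgebra generated by its positive Chevalley generators. A character of $\mathfrak n$ is {\em non--singular} if it vanishes on none of them. When $\dim\g<\infty$, such characters come from regular nilpotent elements and underlie the theory of Whittaker modules \cite{K}. Their analogues for $\mathfrak n((z))$ are the input of the Drinfeld--Sokolov reduction.

The quantum Serre relations usually prevent $U_q(\mathfrak n)$ from having such characters. For $\g$ simple and finite--dimensional and $0<|q|<1$, Sevostyanov \cite{S1} restored them by multiplying the generators by Cartan elements prescribed by a Coxeter element. He treated quantum affine algebras in the same way, dressing the Drinfeld currents with exponentials of the Heisenberg generators. These realizations were later applied to the Drinfeld--Sokolov reduction \cite{S2} and generalized in the theory of $q$--W algebras \cite{S3}. For the Drinfeld--Jimbo generators, Etingof \cite{Et} gave a parallel construction for all orientations of finite and affine Dynkin diagrams, and Gonin and Tsymbaliuk \cite{GT} proved that in finite type no other twists work. For the currents we know of neither a converse nor an extension beyond finite type.

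Our first main result, theorem \ref{main}, supplies both. It gives a necessary and sufficient condition on the dressing for an arbitrary symmetrizable Cartan matrix $(a_{ij})$, an arbitrary level and an arbitrary $q$, roots of unity included. In particular it covers quantum toroidal algebras. If $q$ is not a root of unity, the dressings with a non--singular character fall into exactly
\[
\prod_{i<j}\bigl(1+\gcd(a_{ij},a_{ji})\bigr)
\]
families, labeled by matrices which we call admissible. In finite type these are the families of \cite{S1}. New ones appear already in the types $A_n^{(1)}$.

Next we ask whether the characters descend to the reduced quantum loop algebra, the quotient on which the Hopf pairing is non--degenerate \cite{N3,HN}. Its relations are not known in general. We prove that they descend for every Coxeter element, and for all admissible matrices in a class which contains the finite, affine, hyperbolic and symmetric types. Both facts follow from an inequality along the cycles of the Dynkin graph (theorem \ref{red}). We also show that the inequality cannot be dropped, or made non--strict. There are Cartan matrices for which only the Coxeter realizations descend, although others exist. For cycles not covered by theorem \ref{red} we have only the criterion of lemma \ref{member}, which is exact but not explicit. As a byproduct, the relations of the reduced algebra need not be generated in rank two. They are so generated in the Kac--Moody types where a presentation is known \cite[Section 2]{HN}; for superalgebras see \cite{NT}.

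The proofs use the shuffle algebras of Feigin--Odesskii and Enriquez \cite{FO,En} and a residue formula proved in the Appendix. The technique of moving contours along $q$--strings is taken from Negu\c t \cite{N1,N2,N4}. For symmetric Cartan matrices, and for those called strongly symmetrizable in \cite{N4}, the descent can also be deduced from his description of the shuffle algebra. Our argument needs no such description.

\section{Non--singular characters and quantum Kac--Moody algebras}

This section fixes notation and treats the Drinfeld--Jimbo generators, where the arguments of \cite{S1,GT} need little change.

Let $a_{ij}$, $i,j=1,\dots,l$, be a generalized Cartan matrix and $d_i$ positive integers such that $b_{ij}=d_ia_{ij}$ is symmetric. The number $m_{ij}=\operatorname{lcm}(d_i,d_j)$ divides $b_{ij}$. The simple roots are denoted by $\alpha_i$. The Dynkin graph has one edge for each pair $i\ne j$ with $a_{ij}\neq0$. Let $q\in\C^\times$ and $q_i=q^{d_i}$. We assume only that $q_i^2\ne1$.

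\begin{definition}
A skew--symmetric integer matrix $c$ is admissible if
\[
q^{c_{ij}}\in\{q_i^{a_{ij}},\,q_i^{a_{ij}+2},\dots,q_i^{-a_{ij}}\}\quad\text{for all } i\ne j .
\]
\end{definition}

If $q$ is not a root of unity, the conditions for $(i,j)$ and $(j,i)$ together say that
\begin{equation}\label{adm}
c_{ij}\in b_{ij}+2m_{ij}\Z,\qquad |c_{ij}|\le |b_{ij}| .
\end{equation}
This leaves $1+\gcd(a_{ij},a_{ji})$ values for each pair. An ordering of the vertices, and hence a Coxeter element, gives the admissible matrix with $c_{ij}=-b_{ij}$ whenever $i$ precedes $j$. We say that such a matrix is of {\em Coxeter type}. In finite type it is the Cayley transform of the Coxeter element \cite{S1}, and every solution of (\ref{adm}) is of this kind.

The algebra $U_q(\g)$ is generated by $X_i^\pm$ and commuting elements $L_i^{\pm1}$, subject to the quantum Serre relations and
\[
L_iX_j^\pm L_i^{-1}=q_i^{\pm\delta_{ij}}X_j^\pm,\qquad
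[X_i^+,X_j^-]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad K_i=\prod_jL_j^{a_{ji}} .
\]
Let $U^0$ be generated by the $L_i^{\pm1}$, and $U_q(\mathfrak b)$ by $U^0$ and the $X_i^+$. For an integer matrix $(n_{ij})$ put
\begin{equation}\label{twist}
\Phi_i^0=\prod_jL_j^{-n_{ij}},\qquad u_{ij}=q_j^{n_{ij}},\qquad c_{ij}=d_in_{ji}-d_jn_{ij},
\end{equation}
so that $u_{ji}=q^{c_{ij}}u_{ij}$. For any admissible $c$ the numbers $q^{c_{ij}}$ arise in this way, since $q^{c_{ij}}$ is a power of $q_i$.

\begin{proposition}\label{DJ}
Let $N\subset U_q(\mathfrak b)$ be a subalgebra, graded by the root lattice, such that the multiplication $U^0\otimes N\to U_q(\mathfrak b)$ is bijective. Then $N$ is generated by the elements $e_i=X_i^+\Phi_i^0$ for some $(n_{ij})$. It has a character with all $\chi(e_i)\ne0$ if and only if $c$ is admissible.
\end{proposition}

{\em Proof.} The component $N_{\alpha_i}$ is spanned by a generator of the free module $U^0X_i^+$. The units of $U^0$ are monomials, so this generator is proportional to some $e_i$. The subalgebra $N'$ generated by the $e_i$ satisfies $U^0N'=U_q(\mathfrak b)$, whence $N=N'$. We have
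\[
\prod_{a<b}u_{i_ai_b}\cdot e_{i_1}\cdots e_{i_n}=X^+_{i_1}\cdots X^+_{i_n}\Phi^0_{i_1}\cdots\Phi^0_{i_n}.
\]
By the triangular decomposition, the defining relations of $N$ are therefore
\[
\sum_{r=0}^{1-a_{ij}}(-q^{c_{ij}})^r\begin{bmatrix}1-a_{ij}\\ r\end{bmatrix}_{q_i}e_i^{1-a_{ij}-r}e_je_i^r=0,\qquad i\neq j.
\]
It remains to put $z=q^{c_{ij}}$ in the $q$--binomial theorem
\begin{equation}\label{binom}
\sum_{r=0}^{1-a_{ij}}(-z)^r\begin{bmatrix}1-a_{ij}\\ r\end{bmatrix}_{q_i}=\prod_{s=0}^{-a_{ij}}(1-q_i^{a_{ij}+2s}z).
\end{equation}
\qed

\section{Non--singular characters and Drinfeld currents}

Fix $p\in\C^\times$; at level $k$ it equals $q^k$. For every $r\ge1$ choose a finite--dimensional space $\mathfrak h_r$ with a non--degenerate symmetric form and linearly independent vectors $\gamma_1,\dots,\gamma_l$ such that
\[
(\gamma_i,\gamma_j)=(q^{rb_{ij}}-q^{-rb_{ij}})/r .
\]
The algebra $H$ is generated by the $L_i^{\pm1}$ and by symbols $h[\pm r]$, linear in $h\in\mathfrak h_r$. All of them commute, except that $[h[r],h'[-r]]=(p^{2r}-1)(h,h')$. Put
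\[
\psi_i^\pm(u)=K_i^{\pm1}\exp\Bigl(\pm\sum_{r\ge1}\gamma_i[\pm r]u^{\mp r}\Bigr).
\]
The quantum affinization $U$ \cite{D,J,H} is generated by $H$ and the coefficients of $X_i^\pm(u)=\sum_{r\in\Z}X^\pm_{i,r}u^{-r}$, with the relations
\begin{equation}\label{cross}
\begin{gathered}
L_iX_j^\pm(u)L_i^{-1}=q_i^{\pm\delta_{ij}}X_j^\pm(u),\qquad [h[r],X_j^+(u)]=(h,\gamma_j)u^rX_j^+(u),\\
[h[r],X_j^-(u)]=-p^{|r|}(h,\gamma_j)u^rX_j^-(u),\\
[X_i^+(u),X_j^-(v)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}\Bigl(\delta\bigl(\tfrac u{pv}\bigr)\psi_i^+(u)-\delta\bigl(\tfrac{pu}v\bigr)\psi_i^-(u)\Bigr),
\end{gathered}
\end{equation}
\begin{equation}\label{quad}
(u-q^{\pm b_{ij}}v)X_i^\pm(u)X_j^\pm(v)=(q^{\pm b_{ij}}u-v)X_j^\pm(v)X_i^\pm(u),
\end{equation}
and, for $i\ne j$ and $n=1-a_{ij}$,
\begin{equation}\label{serre}
\mathop{\rm Sym}_{z_1,\dots,z_n}\sum_{k=0}^n(-1)^k\begin{bmatrix}n\\ k\end{bmatrix}_{q_i}X_i^\pm(z_1)\cdots X_i^\pm(z_k)X_j^\pm(w)X_i^\pm(z_{k+1})\cdots X_i^\pm(z_n)=0 .
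\end{equation}
Here $\delta(z)=\sum_{r\in\Z}z^r$. In the setting of \cite{S1} the $\gamma_i$ span $\mathfrak h_r$, and $U$ is the algebra considered there, with the arguments of the Cartan currents shifted by $q^{\mp k/2}$. Larger spaces $\mathfrak h_r$ accommodate singular Gram matrices, as in type $A_1^{(1)}$.

We use the completion of \cite{S1}. Give $X^\pm_{i,r}$ and $h[r]$ degree $r$. Let $I_n$ be the left ideal generated by the $X^\pm_{i,r}$ with $r\ge n$ and by the monomials of degree at least $n$ in the $h[r]$, $r>0$. By (\ref{cross}) and (\ref{quad}), each vector of $U/I_n$ is annihilated by some $I_{n'}$. Hence $\widehat U=\varprojlim U/I_n$ is a topological algebra. Quotients of $U$ are completed in the same way.

A {\em dressing} is a choice of integers $n_{ij}$ and vectors $h_{i,\pm r}\in\mathfrak h_r$. As in \cite{S1}, it defines the currents
\begin{gather*}
e_i(u)=\Phi_i^-(u)X_i^+(u)\Phi_i^+(u),\\
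\Phi_i^-(u)=\exp\sum_{r\ge1}h_{i,-r}[-r]u^r,\qquad \Phi_i^+(u)=\Phi_i^0\exp\sum_{r\ge1}h_{i,r}[r]u^{-r}.
\end{gather*}
The $X_i^+(u)$ can be recovered from them, so the $e_i(u)$, the $X_i^-(u)$ and $H$ give another realization of $\widehat U$. Moving the $\Phi^-$ to the left and the $\Phi^+$ to the right, we get
\begin{multline}\label{normal}
\prod_{a<b}F_{i_ai_b}(z_b/z_a)\,e_{i_1}(z_1)\cdots e_{i_n}(z_n)\\
=\prod_a\Phi^-_{i_a}(z_a)\;X^+_{i_1}(z_1)\cdots X^+_{i_n}(z_n)\prod_a\Phi^+_{i_a}(z_a),
\end{multline}
where
\[
F_{ij}(z)=u_{ij}\exp\sum_{r\ge1}\bigl((h_{j,-r},\gamma_i)-(h_{i,r},\gamma_j)-(p^{2r}-1)(h_{i,r},h_{j,-r})\bigr)z^r .
\]
Let $\cN\subset\widehat U$ be the closed subalgebra generated by the coefficients of the $e_i(u)$. By a character of $\cN$ we mean a continuous homomorphism $\chi$ to the discrete field $\C$. Then $\chi(e_i(u))$ lies in the field $\C((u))$ of Laurent series. We call $\chi$ non--singular if none of these series is zero.

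\begin{theorem}\label{main}
For any dressing the following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $\cN$ has a non--singular character.
\item[\rm(b)] The matrix $c$ in {\rm(\ref{twist})} is admissible, and for all $i,j$
\begin{equation}\label{F}
F_{ij}(z)=u_{ij}\,\frac{1-q^{c_{ij}}z}{1-q^{b_{ij}}z}.
\end{equation}
\item[\rm(c)] For all $\varphi_1,\dots,\varphi_l\in\C((u))$ there is a character of $\cN$ with $\chi(e_i(u))=\varphi_i(u)$.
\end{itemize}
\end{theorem}

Whenever $(n_{ij})$ gives an admissible $c$, equations (\ref{F}) have solutions. For example, take $h_{i,-r}=0$ and $(h_{i,r},\gamma_j)=(q^{rc_{ij}}-q^{rb_{ij}})/r$.

To prepare the proof we translate the problem into one about a linear functional. Let $T$ be the free algebra on letters $X_{i,r}$, graded by weight and degree and mapped to $U$ by $X_{i,r}\mapsto X^+_{i,r}$. We regard $X_{i_1,r_1}\cdots X_{i_n,r_n}$ as the monomial $z_1^{r_1}\cdots z_n^{r_n}$ attached to the word $(i_1,\dots,i_n)$, and say that $z_a$ has colour $i_a$. The weight space $T_\beta$ is then a module over the ring $\Lambda_\beta$ of Laurent polynomials which are symmetric in the variables of each colour. Define $\ell:T\to\C$ by
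\[
\ell\bigl(X_{i_1}(z_1)\cdots X_{i_n}(z_n)\bigr)=\prod_{a<b}F_{i_ai_b}(z_b/z_a).
\]
It vanishes in non--zero degrees. The factors which link two consecutive blocks of letters are colour--symmetric in each block. Consequently,
\begin{equation}\label{mult}
\begin{minipage}{0.8\textwidth}\em
if $\ell$ vanishes on a $\Lambda_\beta$--submodule of $T_\beta$, then it vanishes on the two--sided ideal generated by that submodule.
\end{minipage}
\end{equation}

\begin{lemma}\label{nec}
Let $V$ be $U$ or a quotient of $U$, and suppose that the subalgebra $\cN$ formed in $\widehat V$ has a non--singular character. If $x\in T_\beta$ is homogeneous and $\Lambda_\beta x$ maps to zero in $V$, then $\ell(x)=0$.
\end{lemma}

{\em Proof.} We may assume that $\deg x=0$. Let $y\in\Lambda_\beta x$. Multiply (\ref{normal}) by the Laurent polynomial which $y$ attaches to the word $(i_1,\dots,i_n)$, sum over the words, and take the constant term. On the right we get a convergent sum of elements $h(sy)h'$ with $h,h'\in H$ and $s\in\Lambda_\beta$, and all of them vanish. Applying the character to the left side gives $\ell(\varphi y)=0$, where $\varphi=\prod_a\chi(e_{i_a}(z_a))$. The lowest homogeneous component $s_0$ of $\varphi$ is a unit of $\Lambda_\beta$. For $y=s_0^{-1}x$ the component of $\varphi y$ of degree zero is $x$. \qed

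For the converse we need the Drinfeld coproduct. Put $g_{ij}(z)=q^{-b_{ij}}(1-q^{b_{ij}}z)/(1-q^{-b_{ij}}z)\in\C[[z]]$ and
\[
\Delta\bigl(X_{i_1}(z_1)\cdots X_{i_n}(z_n)\bigr)=\sum_{A\sqcup B=\{1,\dots,n\}}\ \prod_{\substack{a\in A,\ b\in B\\ b<a}}g_{i_ai_b}\Bigl(\frac{z_b}{z_a}\Bigr)\prod_{a\in A}X_{i_a}(z_a)\otimes\prod_{b\in B}X_{i_b}(z_b),
\]
with the letters kept in their order. The index $r$ of a letter sent to the second factor can only increase, and each homogeneous component of $\Delta x$ is a finite sum. A {\em bi--ideal} is a graded two--sided ideal $J\subset T$, stable under the rings $\Lambda_\beta$ and zero in the weights $0$ and $\alpha_i$, such that all components of $\Delta J$ lie in $J\otimes T+T\otimes J$.

The basic example is the kernel $\cK$ of the shuffle map $\Upsilon:T_\beta\to\Lambda_\beta$,
\[
\Upsilon(X_{i_1,r_1}\cdots X_{i_n,r_n})={\rm Sym}\Bigl(z_1^{r_1}\cdots z_n^{r_n}\prod_{a<b}\zeta_{i_ai_b}(z_a,z_b)\Bigr).
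\]
Here Sym is the sum over the permutations which preserve colours, and
\[
\zeta_{ii}(z,w)=\frac{q_i^2z-w}{z-w},\qquad \zeta_{ij}(z,w)=\operatorname{sign}(j-i)\,(q^{b_{ij}}z-w)\quad(i\ne j).
\]
Indeed, $\Upsilon$ is $\Lambda_\beta$--linear, and $g_{ij}(w/z)=\zeta_{ji}(w,z)/\zeta_{ij}(z,w)$. Hence $(\Upsilon\otimes\Upsilon)\Delta x$ consists of expansions of $\Upsilon(x)/\prod\zeta(z,w)$, where $z$ runs over the variables of the first factor and $w$ over those of the second. The ideal $\cK$ contains the relations (\ref{quad}) and (\ref{serre}) for $X^+$. For (\ref{quad}) this is immediate, and for (\ref{serre}) it is Jing's identity \cite{J}, recalled in the Appendix of \cite{S1}. Let $\cK^-\subset T^-$ be the same objects for $q^{-1}$ and the letters $X^-_{i,r}$.

\begin{lemma}\label{suf}
Let $J$ be a bi--ideal containing the relations {\rm(\ref{quad})} and {\rm(\ref{serre})} for $X^+$, and let $U_J=U/(J,\cK^-)$. If $\ell(J)=0$, then condition {\rm(c)} holds for the subalgebra $\cN$ formed in $\widehat U_J$.
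\end{lemma}

{\em Proof.} {\em Step 1: triangular decomposition} (compare \cite{H}). Let $H^-$ be generated by the $h[r]$ with $r<0$, and $H^+$ by the other generators of $H$. For $r>0$ we have
\[
[h[\pm r],\psi_i^\mp(u)]=(1-p^{2r})(h,\gamma_i)u^{\pm r}\psi_i^\mp(u).
\]
So commutation with $h[\pm r]$ respects the last relation in (\ref{cross}), and this is the only non--trivial overlap in the diamond lemma. The algebra defined by (\ref{cross}) alone is therefore $H^-\otimes T\otimes T^-\otimes H^+$.

Take the part of $\Delta x$ whose first factor has weight $\alpha_i$, and replace $X_{i,r}$ by $w^r$ in that factor. Call the result $\partial_i(w)x$, and define $\partial_i'(w)x$ in the same way using the second factor. The coefficients of these operators preserve $J$. By (\ref{cross}), for $x\in T$ and $y\in T^-$,
\begin{align*}
(q_i-q_i^{-1})[x,X_i^-(v)]&=\psi_i^+(pv)\,\partial_i(pv)x-\bigl(\partial_i'(v/p)x\bigr)\psi_i^-(v/p),\\
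(q_i-q_i^{-1})[X_i^+(u),y]&=\psi_i^+(u)\,\partial_i(u/p)y-\bigl(\partial_i'(pu)y\bigr)\psi_i^-(u),
\end{align*}
where in the second line $\Delta$ is formed with $q^{-1}$. Commutators with $h[r]$ act by elements of the rings $\Lambda_\beta$. It follows that $H^-(J\otimes T^-+T\otimes\cK^-)H^+$ is a two--sided ideal. Thus
\[
U_J=H^-\otimes A^+\otimes A^-\otimes H^+,\qquad A^+=T/J,\quad A^-=T^-/\cK^- .
\]

{\em Step 2: freeness.} Choose $n_0\ge1$ such that all $\varphi_i$ lie in $u^{1-n_0}\C[[u]]$. Let $P^\pm\subset A^\pm$ be the subalgebra generated by the letters with $r\ge n_0$, and let $\bar A^\pm$ be the quotient of $A^\pm$ by the left ideal which these letters generate. Choose homogeneous $x_\sigma\in A^+$, including $1$, whose classes $\bar x_\sigma$ form a basis of $\bar A^+$. By induction on the height of the weight they generate $A^+$ as a right $P^+$--module.

They are free generators, by the usual argument for coideal subalgebras. Suppose that $\sum x_\sigma p_\sigma=0$ with non--zero homogeneous $p_\sigma\in P^+$. Among the $x_\sigma$ which occur, select those of the greatest height, and among them those of the least degree. Apply $\Delta$, project the second factor to $\bar A^+$, and keep the component in which it has the selected height and degree. A term in which a letter of $p_\sigma$ goes to the second factor projects to zero. What remains is a combination, with non--zero coefficients, of the tensors $p_\sigma\otimes\bar x_\sigma$ for the selected $\sigma$. This is a contradiction. In the same way $A^-$ has a basis $y_\rho$ over $P^-$ which includes $1$.

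{\em Step 3: the character.} By (\ref{cross}), $P=P^+P^-H^+$ is a non--negatively graded subalgebra with $U^0$ in degree zero. Let it act on $\C v$, with $L_iv=v$ and with the elements of positive degree acting by zero. The algebras $A^+$ and $A^-$ commute up to terms with fewer letters $X^\pm$. So by steps 1 and 2 the products $hx_\sigma y_\rho$, with $h$ in a basis of $H^-$, form a basis of $U_J$ as a right $P$--module. In particular $H^-\otimes\bar A^+$ embeds in $M=U_J\otimes_P\C v$.

Let $\ell_\varphi$ be the functional whose generating series is that of $\ell$ multiplied by $\prod_a\varphi_{i_a}(z_a)$. It vanishes on $J$, because $J$ is stable under the $\Lambda_\beta$. It also vanishes on words whose last letter has $r\ge n_0$. Hence there is a functional $\theta$ on $M$ with $\theta(hxv)=\varepsilon(h)\ell_\varphi(x)$ for $h\in H^-$ and $x\in A^+$, where $\varepsilon$ is the constant term. Apply (\ref{normal}) to $v$, then apply $\theta$, and cancel the factors $F$ in the field $\C((z_1))\cdots((z_n))$. This gives
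\[
\theta\bigl(e_{i_1}(z_1)\cdots e_{i_n}(z_n)v\bigr)=\varphi_{i_1}(z_1)\cdots\varphi_{i_n}(z_n).
\]
Since $I_{n_0}v=0$, the functional $\chi(a)=\theta(av)$ is continuous on $\widehat U_J$. Its restriction to $\cN$ is the required character. \qed

{\em Proof of theorem \ref{main}.} Clearly (c) implies (a).

Assume (a). The coefficients of (\ref{quad}) span a $\Lambda_\beta$--module, so lemma \ref{nec} gives
\[
(u-q^{b_{ij}}v)F_{ij}(v/u)=(q^{b_{ij}}u-v)F_{ji}(u/v).
\]
The left side lies in $u\C[[v/u]]$ and the right side in $v\C[[u/v]]$. Both are therefore equal to $u_{ij}u-u_{ji}v$, which proves (\ref{F}); this computation is the one in \cite{S1}. Now apply lemma \ref{nec} to the constant term of (\ref{serre}). Since $\ell(X_{i_1,0}\cdots X_{i_n,0})=\prod_{a<b}u_{i_ai_b}$, the polynomial (\ref{binom}) vanishes at $z=q^{c_{ij}}$. Thus $c$ is admissible.

Assume (b). Characters pull back along $\widehat U\to\widehat U_J$, so it is enough to find an ideal $J$ as in lemma \ref{suf}. Let $\mathbf q$ be an indeterminate, $\mathcal O$ the local ring of $\C[\mathbf q]$ at $q$, and $\cK^{\mathcal O}$ the kernel of $\Upsilon$ formed over $\mathcal O$ with $\mathbf q$ in place of $q$. Let $J$ be generated by the specializations at $\mathbf q=q$ of the components $\cK^{\mathcal O}_\beta$, for all weights of the form $n\alpha_i$ or $n\alpha_i+\alpha_j$. It contains (\ref{quad}) and (\ref{serre}).

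The image of $\Upsilon$ is torsion--free, hence flat over $\mathcal O$. So the components of $\Delta\cK^{\mathcal O}$ lie in $\cK^{\mathcal O}\otimes T+T\otimes\cK^{\mathcal O}$, as before. Our set of weights contains the summands of each of its elements. Moreover, $\Delta(xy)$ is obtained from $\Delta x$ and $\Delta y$ by multiplying by colour--symmetric series and concatenating. Therefore $J$ is a bi--ideal.

By (\ref{mult}) it remains to show that $\ell$ kills the generators of $J$. Let $\beta=n\alpha_i+\alpha_j$ with $j\neq i$, and choose $c'\in\{b_{ij},b_{ij}+2d_i,\dots,-b_{ij}\}$ with $q^{c'}=q^{c_{ij}}$. On $T_\beta$ neither $\Upsilon$ nor $\ell$ involves $b_{jj}$, and up to a scalar $\ell$ depends on the constants $u$ only through $q^{c'}$. We may thus pass to the rank two datum in which $d_j$ is replaced by $d_i$, $a_{ji}$ by $a_{ij}$, and $c_{ij}$ by $c'$. This datum satisfies (\ref{adm}), and proposition \ref{residue} of the Appendix applies to every such datum of rank at most two. So for $x\in\cK_\beta^{\mathcal O}$ the rational function $\ell(x)$ of $\mathbf q$ vanishes at almost all real $\mathbf q>1$, and hence at $q$. The case $\beta=n\alpha_i$ is the same argument in rank one. \qed

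\section{Non--singular characters and reduced quantum loop algebras}

From now on $q$ is not a root of unity. The {\em reduced} algebra is $U_{\cK}$. For $p=1$ it is the quantum loop algebra of \cite{N3,HN}, up to the choice of the Cartan part.

By theorem \ref{main} and lemmas \ref{nec} and \ref{suf}, the subalgebra $\cN\subset\widehat U_{\cK}$ has a non--singular character if and only if (b) holds and $\ell(\cK)=0$. In that case it has all the characters listed in (c). Given (b), the condition $\ell(\cK)=0$ depends only on the matrix $c$. We say that $c$ {\em descends} if it holds.

For an admissible $c$ let $\Gamma_c$ be the oriented graph with an arrow $i\to j$ whenever $i\ne j$ and $c_{ij}\ne b_{ij}$. Give this arrow the weight
\begin{equation}\label{weight}
\omega_{ij}=\tfrac12(b_{ij}+c_{ij})+m_{ij}-d_i-d_j .
\end{equation}
A cycle of length two always has negative weight. Indeed, it occurs only if $|b_{ij}|\ge2m_{ij}$, and its weight is $b_{ij}+2m_{ij}-2d_i-2d_j$.

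\begin{theorem}\label{red}
Let $c$ be admissible.
\begin{itemize}
\item[\rm(i)] If every oriented cycle of $\Gamma_c$ has negative weight, then $c$ descends.
\item[\rm(ii)] Let the vertices $k\in\Z/n$, $n\ge3$, form a chordless cycle of the Dynkin graph. Put $m_k=m_{k,k+1}$ and suppose that $c_{k,k+1}=-b_{k,k+1}=m_k$. If the weight $W=\sum_k(m_k-2d_k)$ of this cycle can be written as
\[
W=2\sum_k\kappa_kd_k,\qquad \kappa_k\in\Z,\quad 0\le\kappa_k<m_k/d_k,
\]
then $c$ does not descend.
\end{itemize}
\end{theorem}

Part (ii) applies to every such cycle with $W=0$, for instance to the square with $(d_k)=(1,2,3,2)$. So the inequality in (i) has to be strict.

We first restate the question in terms of the polynomial
\[
R_\beta=\prod_{i<j}\ \prod_{z\text{ of colour }i}\ \prod_{w\text{ of colour }j}(z-q^{c_{ij}}w)\in\Lambda_\beta .
\]

\begin{lemma}\label{member}
An admissible $c$ descends if and only if $R_\beta\in\Upsilon(T_\beta)$ for all $\beta$. This condition does not depend on $q$.
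\end{lemma}

{\em Proof.} We use the following theorem of Negu\c t \cite[Theorem 1.2]{N3}. An element $R\in\Lambda_\beta$ lies in $\Upsilon(T_\beta)$ if and only if $\cK_\beta$ is annihilated by the functional
\[
X_{i_1}(z_1)\cdots X_{i_n}(z_n)\longmapsto R\Big/\prod_{a<b}\zeta_{i_bi_a}(z_b,z_a),
\]
expanded in the region $|z_1|\gg\dots\gg|z_n|$. (To make $\zeta_{ij}$, $i\neq j$, a function of $z/w$ as in \cite{N3}, divide it by the variable of the smaller colour. This changes $\Upsilon$ by a unit of $\Lambda_\beta$.) By (\ref{F}), the functional attached to $R_\beta$ is a non--zero multiple of $\ell$. This proves the first claim.

Let $D$ be the product of the Vandermonde determinants of all colours. In the ring of all Laurent polynomials in the variables of $\Lambda_\beta$, let $\mathfrak a$ be the ideal generated by the products $\prod_{a\prec b}(q^{b_{i_ai_b}}z_a-z_b)$ for all total orders $\prec$. Then $D\,\Upsilon(T_\beta)$ is the set of colour--antisymmetric elements of $\mathfrak a$, so the condition reads $DR_\beta\in\mathfrak a$.

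This can be tested in the completed local ring at each point $z^0$. Put $z_a=z_a^0e^{\eta_a}$. A factor $z_a-q^sz_b$ becomes a unit multiple of $\eta_a-\eta_b$ if $z^0_a=q^sz^0_b$, and a unit otherwise. So only the pattern of these coincidences matters, and the possible patterns are the same for all $q$ of infinite order. \qed

We need some combinatorial language. A {\em string} of colour $i$ is a non--empty finite arithmetic progression $S\subset\Z$ with step $2d_i$. Its weight is $|S|\alpha_i$. Let $S,S'$ have colours $i\ne j$. The pairs $(x,x')\in S\times S'$ with $x-x'\equiv b_{ij}\pmod{2m_{ij}}$, if there are any, form a product $A\times A'$. Here $A$ and $A'$ are the intersections of $S$ and $S'$ with residue classes modulo $2m_{ij}$. Indeed, the difference of the first entries of two such pairs is divisible by both $2d_i$ and $2d_j$. We call $A,A'$ the {\em linked parts} of $S,S'$.

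Given a family of strings of total weight $\beta$, specialize the variables of $\Lambda_\beta$ to $y_Sq^x$, $x\in S$, with one indeterminate $y_S$ for each string. Draw an {\em inner} arrow $x\to x+2d_i$ between consecutive points of a string. Draw an {\em outer} arrow $x\to x'$ between strings of different colours $i,j$ whenever $x'=x+b_{ij}$.

Every element of $\Upsilon(T_\beta)$ is a sum of terms, each of them a monomial times $\prod_{z\prec w}\zeta(z,w)$ for some total order $\prec$. In a given term call an arrow {\em marked} if its source precedes its target. A marked inner arrow makes the specialized term zero, and a marked outer arrow contributes a factor $y_S-y_{S'}$. Since every oriented cycle has a marked arrow,
\begin{equation}\label{marked}
\text{\em in a non--zero term every oriented cycle has a marked outer arrow.}
\end{equation}

{\em Proof of theorem \ref{red}.} By lemma \ref{member} it suffices to prove (i) for real $q>1$. This is proposition \ref{residue}.

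To prove (ii), put $r_k=m_k/d_k-1-\kappa_k$. Then $0\le r_k<m_k/d_k$ and $\sum2r_kd_k=\sum m_k$. So there are integers $t_k$, $k\in\Z/n$, with
\[
t_k=t_{k+1}-m_k+2r_kd_k .
\]
Let $M$ be a common multiple of the $d_k$, and let $S_k$ be the string of colour $k$ with $M/d_k$ points and top $t_k$. Let $\beta$ be the total weight. We compare orders of vanishing at the point where all $y_{S_k}=1$. There is only one string of each colour, so the denominators of the $\zeta_{ii}$ do not vanish there.

Two equal points of non--adjacent colours contribute one vanishing factor to $R_\beta$ and one to every term. We disregard these factors.

The linked parts of $S_k$ and $S_{k+1}$ have tops $t_{k+1}-m_k$ and $t_{k+1}$, and each has $\nu_k+1=M/m_k$ points. So they are $a_0<\dots<a_{\nu_k}$ and $a'_s=a_s+m_k$. The outer arrows between the two strings are
\[
\sigma_s:a'_s\to a_s\quad(0\le s\le\nu_k),\qquad \rho_s:a_s\to a'_{s-1}\quad(1\le s\le\nu_k).
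\]
The vanishing factors of $R_\beta$ correspond to the arrows $\rho_s$. Hence $R_\beta$ vanishes to order exactly $\sum\nu_k$.

Any two neighbours in the sequence $\sigma_0,\rho_1,\sigma_1,\dots,\rho_{\nu_k},\sigma_{\nu_k}$ are completed to an oriented cycle by inner arrows. By (\ref{marked}), in a non--zero term at least $\nu_k$ arrows of this sequence are marked. If some $\sigma_s$ is marked, then at least $\nu_k+1$ are, since the other arrows split into $\nu_k$ pairs of neighbours. Finally, the paths
\[
t_{k+1}\to t_{k+1}-m_k\to\dots\to t_k
\]
form an oriented cycle whose outer arrows are all of type $\sigma$. One of them must be marked. Thus every element of $\Upsilon(T_\beta)$ vanishes to order at least $1+\sum\nu_k$, and $R_\beta\notin\Upsilon(T_\beta)$. \qed

\begin{corollary}
Every matrix of Coxeter type descends. Every admissible matrix descends provided that $d_i\mid d_j$ or $d_j\mid d_i$ for each edge $\{i,j\}$ lying on a cycle of the Dynkin graph. This covers all trees and all finite, affine, hyperbolic and symmetric types.
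\end{corollary}

{\em Proof.} For Coxeter type $\Gamma_c$ has no oriented cycles. In the second case each arrow of a simple cycle of length at least three has weight at most $-\min(d_i,d_j)$. In finite, affine and hyperbolic types of rank at least three we have $a_{ij}a_{ji}\le4$, which forces the divisibility. \qed

\begin{corollary}
Let $d,d'>1$ be coprime. Take a bipartite graph, put $d_i=d$ on one side and $d_i=d'$ on the other, and put $b_{ij}=-dd'$ on every edge. The admissible matrices correspond to all orientations of the graph, but only those of Coxeter type descend. If the graph has a cycle, then the ideal $\cK$ is not generated by elements involving at most two simple roots.
\end{corollary}

{\em Proof.} By (\ref{adm}), $\Gamma_c$ is an arbitrary orientation. If it has no oriented cycle, then $c$ is of Coxeter type. Otherwise a shortest oriented cycle is chordless and has length $2n\ge4$. Its weight is $2nf$, where $f=dd'-d-d'\ge1$. Since $nf$ exceeds the Frobenius number $f$, we have $nf=xd+x'd'$ with integers $x,x'\ge0$. Necessarily $x<n(d'-1)$ and $x'<n(d-1)$. So $x$ and $x'$ can be distributed over the vertices as theorem \ref{red}(ii) requires, and $c$ does not descend.

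For such a $c$ we have $\ell(\cK)\ne0$. But by theorem \ref{red}(i) in rank two and by (\ref{mult}), $\ell$ vanishes on the ideal generated by the elements of $\cK$ which involve at most two simple roots. \qed

\section*{Appendix\\ A residue formula}

Here $q>1$ is real, $c$ satisfies (\ref{adm}), and $F_{ij}$ is given by (\ref{F}) with any non--zero constants such that $u_{ji}=q^{c_{ij}}u_{ij}$. From the preceding sections we use only definitions and the elementary remarks on weights and strings.

\begin{proposition}\label{residue}
If every oriented cycle of $\Gamma_c$ has negative weight, then $\ell(\cK)=0$. In particular this holds in rank at most two.
\end{proposition}

Choose real numbers $\tau_i$ such that $\tau_i-\tau_j>\omega_{ij}$ for every arrow of $\Gamma_c$, and $\tau_i-\tau_j\notin\Z$ for $i\ne j$. To find them, increase all weights slightly, let $\tau_i$ be the greatest weight of a path starting at $i$, and perturb.

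\begin{lemma}\label{strings}
Let $S,S'$ be strings of colours $i\ne j$ with centres $s,s'$. Write $b=b_{ij}$ and $c=c_{ij}$, and let $\nu(e)$ be the number of pairs $(x,x')\in S\times S'$ with $x-x'=e$.
\begin{itemize}
\item[\rm(1)] If $s-s'\ge\tau_i-\tau_j$, then $\nu(b)\le\nu(c)$. If $s-s'\le\tau_i-\tau_j$, then $\nu(-b)\le\nu(c)$.
\item[\rm(2)] There are $\min(\nu(b),\nu(-b))$ oriented cycles on $S\sqcup S'$, no two of which share an outer arrow.
\end{itemize}
\end{lemma}

{\em Proof.} Put $m=m_{ij}$. Since $b\equiv-b\equiv c\pmod{2m}$, only the linked parts $A,A'$ matter, and we may assume that they exist.

(1) The ends of $A$ are within $2m-2d_i$ of the ends of $S$. So the centre of $A$ is within $m-d_i$ of $s$, and likewise the centre of $A'$ is within $m-d_j$ of $s'$. The difference $o$ of these two centres lies in $b+m\Z$. On $b+2m\Z$ the number $\nu(e)=|A\cap(A'+e)|$ is a non--increasing function of $|e-o|$.

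Suppose that $\nu(b)>\nu(c)$. Then $c>b$ and $o<(b+c)/2$. Both sides of the last inequality lie in $b+m\Z$, so $o\le(b+c)/2-m$. Hence
\[
s-s'\le o+2m-d_i-d_j\le\omega_{ij}<\tau_i-\tau_j .
\]
This proves the first assertion. The second follows by exchanging the strings.

(2) The arrows from $S$ to $S'$ start at the $\nu(-b)$ points of $A\cap(A'-b)$. Those from $S'$ to $S$ end at the $\nu(b)$ points of $A\cap(A'+b)$. Let $x$ and $y$ be the $k$-th lowest points of these two progressions. Comparing their lowest points, we see that $y\le x\le y-2b$. So
\[
y\to\dots\to x\to x+b\to\dots\to y-b\to y
\]
is an oriented cycle. Different values of $k$ use different outer arrows. \qed

{\em Proof of proposition \ref{residue}.} We express $\ell(x)$ through $\Upsilon(x)$. The rational function
\[
\mu_{ij}(z,w)=F_{ij}(w/z)/\zeta_{ij}(z,w)
\]
satisfies $\mu_{ij}(z,w)=\mu_{ji}(w,z)$. Up to constant factors,
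\[
\mu_{ii}=\frac{(z-w)^2}{(z-q_i^2w)(q_i^2z-w)},\qquad
\mu_{ij}=\frac{z-q^{c_{ij}}w}{(z-q^{b_{ij}}w)(z-q^{-b_{ij}}w)}\quad(i\ne j).
\]
Let $\bS=(S_1,\dots,S_n)$ be an ordered list of strings centred at $0$, with variables $y_kq^x$, $x\in S_k$. Let $\mu_\bS$ be the product of $\mu$ over all unordered pairs of variables. For consecutive points of one string we replace the infinite factor by the constant $\operatorname{Res}_{z=q_i^2w}\mu_{ii}(z,w)\,dz/z$. Let $\int_\bS$ denote the mean over the torus on which $|y_k|=q^{\tau_i}$ when $S_k$ has colour $i$.

The function $\mu_\bS$ is regular on this torus. For strings of different colours this follows from $\tau_i-\tau_j\notin\Z$. For two strings of colour $i$, with top variables $z_+,w_+$ and bottom variables $z_-,w_-$, the product telescopes to a constant times
\begin{equation}\label{tele}
\frac{(z_+-w_+)(z_--w_-)}{(q_i^2z_+-w_-)(q_i^2w_+-z_-)},
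\end{equation}
and $|z_-|,|w_-|\le q^{\tau_i}\le|z_+|,|w_+|$. We claim that for $x\in T_\beta$
\begin{equation}\label{formula}
\ell(x)=\sum_{n\ge0}\frac1{n!}\ \sum_{\bS=(S_1,\dots,S_n)\text{ of weight }\beta}\ \int_\bS\Upsilon(x)\,\mu_\bS .
\end{equation}
The proposition follows at once from this formula. We prove it by induction on the height of $\beta$, the case $\beta=0$ being trivial.

Let $x=X_{i,r}x'$ and $G=\Upsilon(x')$. Then
\[
\Upsilon(x)=\sum_{z\text{ of colour }i}z^r\,G(\text{other variables})\prod_{w\ne z}\zeta(z,w).
\]
After specialization to $\bS$, a summand survives only if $z$ is the top of a string. Let $\Theta_{\bS,k}$ be the summand for the top of $S_k$, multiplied by $\mu_\bS$. Let $\bS'$ be obtained by deleting this top, and put $\Pi(z)=\prod_wF_{i,\,{\rm colour}(w)}(w/z)$, the product being over the variables of $\bS'$. If $|S_k|=1$, then $\Theta_{\bS,k}=z^r\Pi(z)G\mu_{\bS'}$. Otherwise $\Theta_{\bS,k}$ is the residue of $z^r\Pi(z)G\mu_{\bS'}\,dz/z$ at the point where $z$ extends the shortened string.

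On the other hand, the coefficients of $\Pi$ as a series in $z^{-1}$ are colour--symmetric. By the definition of $\ell$ and the induction hypothesis,
\[
\ell(x)=\sum_{n\ge0}\frac1{n!}\sum_{\bS'=(S_1,\dots,S_n)}\int_{\bS'}G\mu_{\bS'}\oint z^r\Pi(z)\frac{dz}{2\pi\sqrt{-1}\,z},
\]
where $\bS'$ has weight $\beta-\alpha_i$ and $z$ runs over a large circle. Shrink this circle to $|z|=q^{\tau_i}$. By lemma \ref{strings}(1), applied to a one--point string, the strings of colours $j\ne i$ give no poles on the way. A string of colour $i$ contributes to $\Pi$ a constant times $(z-w_-)/(z-q_i^2w_+)$, and so gives one simple pole.

The integral over the small circle accounts for the terms $\Theta_{\bS,k}$ with $|S_k|=1$. The factorials agree, because the new string can be inserted into a list of $n$ strings in $n+1$ places. The residues account for the terms with $|S_k|>1$, except that these are integrated over $|y_k|=q^{\tau_i+d_i}$. To finish, we show that such a term has no poles in the annulus
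\[
q^{\tau_i}\le|y_k|\le q^{\tau_i+d_i}
\]
when the other centres stay on their circles. Write $S=S_k$, let $S_0$ be $S$ without its top, and let $S'$ be another string.

Suppose that $S'$ has colour $i$. Multiply (\ref{tele}) for $S_0,S'$ by the factor $(z-w_-)/(z-q_i^2w_+)$ at $z=q_i^2z_+$. The result is a constant times $(z_--w_-)/(q_i^2w_+-z_-)$. It is regular, since $|z_-|\le q^{\tau_i}$ throughout the annulus.

Suppose that $S'$ has colour $j\ne i$. A possible pole lies on a divisor $y_S/y_{S'}=q^e$ with $e\in\Z$. Translate the strings so that the centres of $S$ and $S'$ differ by $e$. Those of $S_0$ and $S'$ then differ by $e-d_i$, and
\[
e-d_i\le\tau_i-\tau_j\le e .
\]
Let $\nu$ and $\nu_0$ be the counting functions of $(S,S')$ and $(S_0,S')$, and put $\nu_1=\nu-\nu_0$. Lemma \ref{strings}(1) gives
\[
\nu(b)\le\nu(c),\qquad \nu_0(-b)\le\nu_0(c).
\]
On the divisor, $\Pi$ has a pole of order $\nu_1(b)-\nu_1(c)$, and $\mu_{\bS'}$ has a pole of order $\nu_0(b)+\nu_0(-b)-\nu_0(c)$; negative orders mean zeros. The denominators of the $\zeta$ do not vanish at a generic point of the divisor. So by lemma \ref{strings}(2) and (\ref{marked}), $G$ vanishes on it to order at least $\min(\nu_0(b),\nu_0(-b))$. The order of the pole of $\Theta_{\bS,k}$ is therefore at most
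\begin{equation}\label{order}
\nu_1(b)+\max(\nu_0(b),\nu_0(-b))-\nu(c).
\end{equation}

If $\nu_0(b)\ge\nu_0(-b)$, this equals $\nu(b)-\nu(c)\le0$. Otherwise $\nu_0(-b)>0$, so $x_0+b\in S'$ for some $x_0\in S_0$. Let $t$ be the top of $S$. If $\nu_1(b)=1$, then $t-b\in S'$. The point $t-c$ lies between $x_0+b$ and $t-b$ and is congruent to $t-b$ modulo $2d_j$, so it belongs to $S'$ too. Thus $\nu_1(b)\le\nu_1(c)$, and (\ref{order}) is at most $\nu_0(-b)-\nu_0(c)\le0$.

Hence the circle of $y_k$ can be moved to $|y_k|=q^{\tau_i}$, and (\ref{formula}) follows. \qed

\end{document}
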